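\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\bC{\widehat{\C}}
\def\cL{{\mathcal L}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A B\'ezout theorem for lemniscates of entire functions]
      {A B\'ezout theorem for lemniscates\\ of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{lemniscate} of a non-constant entire function $f$ is the set where
$|f|=1$. Orevkov and Pakovich proved that lemniscates of rational functions of
degrees $n_1$ and $n_2$ either share an arc or have at most $2n_1n_2$ common
points. For transcendental equations, bounds of B\'ezout type are false in
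general, even for two harmonic functions in the plane. We show that such a bound
does hold for lemniscates of entire functions. If $f_1$ and $f_2$ have finite
orders $\rho_1$ and $\rho_2$, then their lemniscates either share an arc or have
$O(r^{\rho_1+\rho_2+\eps})$ common points in the disc of radius $r$, and the
exponent is sharp. Under a mild condition on the zeros, we obtain a similar bound
for functions of arbitrary growth. As an application, we extend the
Ailon--Rudnick theorem to entire functions of finite order.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a non-constant entire function. Its \emph{lemniscate} is the set
$$
   \cL_f=\{z\in\C:\ |f(z)|=1\}.
$$
We write $M_f(r)=\max_{|z|\le r}|f(z)|$ and $\mu_f(r)=\log M_f(r)$. The function
$\mu_f$ plays the role of the degree of $f$. Given two such functions $f_1$ and
$f_2$, let $n(r)\le\infty$ be the number of solutions of the system
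\begin{equation}\label{sys}
   |f_1(z)|=|f_2(z)|=1
\end{equation}
in the disc $|z|\le r$. We ask whether $n(r)$ is bounded essentially by the
product of $\mu_{f_1}$ and $\mu_{f_2}$, as the B\'ezout theorem would suggest.
For functions of finite order the answer is as follows.

\begin{theorem}\label{t1}
Let $f_1$ and $f_2$ be non-constant entire functions of finite orders $\rho_1$
and $\rho_2$. Then the conditions below are equivalent.
\begin{enumerate}
\item[{\rm(i)}] There is $\eps>0$ such that $n(r)>r^{\rho_1+\rho_2+\eps}$ for
      some arbitrarily large $r$.
\item[{\rm(ii)}] $\cL_{f_1}$ and $\cL_{f_2}$ have a common arc.
\item[{\rm(iii)}] Either $f_k=B_k\circ W$, $k=1,2$, where $W$ is meromorphic on
      $\C$ and $B_1,B_2$ are rational functions mapping the unit circle $\T$ to
      itself, or $f_k=\exp(iA_k\circ W)$, $k=1,2$, where $W$ is a polynomial and
      $A_1,A_2$ are real polynomials.
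\end{enumerate}
Moreover, for all $\rho_1,\rho_2\ge0$ there are entire functions of these orders
whose lemniscates have no common arc and for which
$\limsup_{r\to\infty} n(r)/r^{\rho_1+\rho_2}>0$.
\end{theorem}

For rational functions of degrees $n_1$ and $n_2$, Pakovich and Shparlinski
\cite{ps} showed that the number of solutions of \eqref{sys}, if finite, is at
most $(n_1+n_2)^2$. Orevkov and Pakovich \cite{op} found the sharp bound
$2n_1n_2$, and their theorem is the model for Theorem~\ref{t1}. Transcendental
functions with a common level curve were studied by Cartwright \cite{c} and
Stephenson \cite{ste}, and the equivalence (ii) $\Leftrightarrow$ (iii) is close
to their results. The main point of Theorem~\ref{t1} is the implication
(i) $\Rightarrow$ (ii).

The proofs in \cite{op,ps} rest on the B\'ezout theorem, which has no
transcendental counterpart. Cornalba and Shiffman \cite{cs} constructed two entire
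functions of order zero on $\C^2$ whose number of common zeros in a ball grows as
fast as one wishes. The general positive results concern almost every value of a
map \cite{car}, or assume a lower bound for the Jacobian \cite{lt}, or count
zeros coarsely \cite{bp}. None of them bounds $n(r)$ for a given pair $f_1,f_2$.

The failure persists for systems very similar to ours. Stojisavljevi\'c
\cite{sto} constructed harmonic functions $\Im p_1$ and $\Im p_2$, with $p_1,p_2$
entire of order at most $1+\eps$, whose number of isolated common zeros grows
arbitrarily fast. The zero set of $\Im p_k$ is the lemniscate of
$(p_k-i)/(p_k+i)$ and also of $e^{ip_k}$. Thus the isolated solutions of
\eqref{sys} admit no bound for meromorphic functions of finite order, nor for
zero-free entire functions of infinite order.

It turns out that two zeros suffice to restore the bound, whatever the growth.
By the \emph{branch} of the map $(f_1,f_2):\C\to\C^2$ at a point $z$ we mean the
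germ at $(f_1(z),f_2(z))$ of the image of a small neighborhood of $z$. We say that
the pair $f_1,f_2$ satisfies the \emph{Two Branch Condition} if $f_1f_2$ has two
zeros at which the branches are different. This is so, for instance, if
$(f_1,f_2)$ takes different values at two zeros of $f_1f_2$, or if the zero
divisors of $f_1$ and $f_2$ are linearly independent.

\begin{theorem}\label{t2}
Let $f_1$ and $f_2$ be non-constant entire functions of arbitrary growth
satisfying the Two Branch Condition. Then either $f_k=B_k\circ W$ as in
Theorem~\ref{t1}, or for every $\eps>0$ and all large $r$
$$
   n(r)\le \log^2 r\cdot\mu_{f_1}(R)^{1+\eps}\mu_{f_2}(R),\qquad R=r\log^5 r.
$$
\end{theorem}

We leave open the case of infinite order in which $f_1f_2$ has zeros and all of
them give the same branch.

One motivation of \cite{op,ps} was the theorem of Ailon and Rudnick \cite{ar}:
if $P_1,P_2$ are multiplicatively independent polynomials, then
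$\gcd(P_1^k-1,P_2^k-1)$ divides a fixed polynomial for all $k$. For transcendental
functions, Levin and Wang \cite{lw} bounded the counting function of this gcd, for
large $k$, by $\eps k$ times the larger of the two characteristics.
Theorem~\ref{t1} gives a statement that is uniform in the exponents.

\begin{corollary}\label{cor}
Let $f_1$ and $f_2$ be multiplicatively independent non-constant entire functions
of finite orders $\rho_1$ and $\rho_2$, at least one of which has a zero. Then
there is an entire function $h\not\equiv0$ of order at most $\rho_1+\rho_2$ such
that $\gcd(f_1^k-1,f_2^l-1)$ divides $h$ for all $k,l\ge1$.
\end{corollary}

The pair $e^{2\pi iz}$, $e^{2\pi iz^2}$ shows that a zero is needed here.

As in \cite{op}, we treat $z$ and $\bar z$ as independent variables. Then
\eqref{sys} becomes a system with separated variables
\begin{equation}\label{sep}
   f_1(x)g_1(y)=f_2(x)g_2(y)=1,
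\end{equation}
where $g_k(y)=\overline{f_k(\bar y)}$. The results above are deduced from a
B\'ezout theorem for \eqref{sep} in which the $g_k$ need not be related to the
$f_k$.

\begin{theorem}\label{t3}
Let $f_1,f_2,g_1,g_2$ be non-constant entire functions. Assume that $g_1,g_2$ are
algebraically independent and satisfy the Two Branch Condition. Then for every
$\eps>0$ there is a constant $C$ with the following property. If $r'\ge r\ge C$,
$\lambda\ge1$, and
\begin{equation}\label{bal}
   M_{f_1}(r')\ge\lambda^2M_{g_1}(Cr),
\end{equation}
then the number of solutions of \eqref{sep} with $|x|\le r$, $|y|\le r$,
$|f_1(x)|\le\lambda$ is at most
$$
   C\log^2r\cdot\mu_{f_1}(R)^{1+\eps}\big(\mu_{f_2}(R)+\mu_{g_2}(R)\big),
   \qquad R=Cr'\log^4r.
$$
\end{theorem}

With $\lambda=M_{f_1}(r)$ this counts all complex solutions in the bidisc. For
example, if each of the four functions satisfies $\mu(r)=r^{\rho+o(1)}$ with
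$\rho>0$, then there are at most $r^{2\rho+o(1)}$ of them.

Let us outline the proof, which occupies Section~\ref{s2}. We count the zeros of
$\Phi=f_2(x)g_2(y)-1$ on the curve $X$ given by $f_1(x)g_1(y)=1$. The difficulty is
that $\Phi$ might be extremely small on a large piece of $X$. The Two Branch
Condition provides a polynomially convex figure eight on the curve parametrized by
$(1/g_1,1/g_2)$. Because $f_1$ and $f_2$ are entire, the lift of this figure eight
has no cycles in the region where $\Phi$ is small. A subtree of a $4$-regular tree
has a large boundary, and this yields a Poincar\'e inequality on $X$
(Proposition~\ref{poin}). From it we deduce that every zero being counted sees the
set $\{|\Phi|\ge\delta\}$, with $\delta$ fixed, with substantial harmonic measure.
A capacity estimate then bounds the number of zeros.

The idea of lifting a figure eight comes from Duval's proof \cite{d} of the
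Ahlfors covering theorem, and the iteration in Section~\ref{slow} is of De Giorgi
type. Theorems~\ref{t1} and \ref{t2} and Corollary~\ref{cor} are proved in
Section~\ref{s3}.


\section{Intersection of separated variable curves}\label{s2}

\subsection{The Riemann surface of a pair of functions}

The following construction is classical; compare \cite{er,ste}.

\begin{lemma}\label{surf}
Let $g_1,g_2$ be non-constant entire functions. Then $g_k=G_k\circ W$, where $W$
is a holomorphic map from $\C$ to a surface $S\in\{\bC,\C,\C^*\}$, the functions
$G_1,G_2$ are meromorphic on $S$, and the following holds for $G=(G_1,G_2)$.
\begin{enumerate}
\item[{\rm(a)}] $W(z)=W(z')$ if and only if $(g_1,g_2)$ has the same branch at
      $z$ and $z'$.
\item[{\rm(b)}] There are at most countably many pairs $s\ne s'$ with
      $G(s)=G(s')$.
\item[{\rm(c)}] Each point of $\bC\setminus S$ is an essential singularity of
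      $G_1$ or of $G_2$.
\item[{\rm(d)}] $S=\bC$ if and only if $g_1$ and $g_2$ are algebraically
      dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider all germs of irreducible analytic curves in $\bC\times\bC$. Their
injective local parametrizations are the charts of a one-dimensional complex
manifold, which is Hausdorff by the identity theorem. Let $W(z)$ be the branch at
$z$, let $S$ be the component containing $W(\C)$, and let $G$ send a germ to its
center. Since $W$ is non-constant, $S$ is $\bC$, $\C$, $\C^*$ or a torus. In the
last case $W$ would be surjective and $g_1$ would have a pole.

Property (a) holds by definition. Distinct irreducible germs meet only at their
center, so the pairs in (b) are isolated. If $G_1$ and $G_2$ were both meromorphic
at a puncture of $S$, then $G$ would define a germ there, and nearby points of $S$
would converge in $S$ to this germ. This proves (c). If $S=\bC$, then $G_1,G_2$ are
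rational and hence algebraically dependent. Conversely, if $g_1,g_2$ are
algebraically dependent, then $S$ is the normalization of an algebraic curve and
is compact.
\end{proof}

In the rest of this section the hypotheses of Theorem~\ref{t3} are in force, and
$0<\eps<1$. Constants, including those denoted by $C$ and $c$, are positive and
depend only on the four functions and on $\eps$.

\subsection{A polynomially convex figure eight}

We apply Lemma~\ref{surf} to $g_1,g_2$. By (d) we have $S\subset\C$. Let $\Sigma$ be
obtained from $S$ by deleting the zeros of $G_1$ and of $G_2$, and put
$$
   H=(H_1,H_2)=(1/G_1,1/G_2):\ \Sigma\to\C^2.
$$
The set $\bC\setminus\Sigma$ is closed and countable, and by (c) the map $H$ is
unbounded near each of its points. This set contains $\infty$ and, by (a), at least
two finite points.

Let $\Gamma\subset\C$ be the union of two polygonal Jordan curves with disjoint
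interiors and exactly one common point $s_0$, each of which surrounds a point of
$\C\setminus\Sigma$. After a small generic translation, $\Gamma$ lies in $\Sigma$
and avoids the critical points of $H_1$ and the points occurring in (b). We may also
assume that $s_0=W(y_0)$ with $W'(y_0)\ne0$. Then $H$ maps $\Gamma$
homeomorphically onto $K=H(\Gamma)$, we have $H^{-1}(K)=\Gamma$, and $H$ is
unbounded on each of the three components of $\Sigma\setminus\Gamma$.

We use a theorem of Stolzenberg (\cite{stol}; see also
\cite[Theorem 3.1.1]{stout}). It says that if $K\subset\C^2$ is a connected finite
union of smooth compact arcs and $\widehat K$ is its polynomial hull, then
$\widehat K\setminus K$ is empty or is a purely one-dimensional analytic subset of
$\C^2\setminus K$.

\begin{lemma}\label{conv}
The set $K$ is polynomially convex.
\end{lemma}

\begin{proof}
Suppose that $A=\widehat K\setminus K$ is non-empty, and let
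$\pi(w_1,w_2)=w_1$. A vertical line meets $K$ in a finite set and $A$ is bounded.
Hence $A$ has no vertical components, and $\pi|_A$ is open. The set
$\pi(K)=H_1(\Gamma)$ is a finite graph with analytic edges. Over each component of
its complement $\pi|_A$ is proper, so that $A$ is either empty or a finite branched
covering there. Some component is covered, and the unbounded one is not.

Therefore there is a small disc $U$, divided by an edge of $\pi(K)$ into two parts
$U^+$ and $U^-$, such that $U^+$ is covered and $U^-$ is not. By openness, no point
of $A$ lies over the dividing arc. Over $U$ the set $K$ is contained in finitely
many graphs $w_2=\Psi_j(w_1)$, where the $\Psi_j$ are holomorphic branches of
$H_2\circ H_1^{-1}$. As $w_1\in U^+$ tends to the dividing arc, the points of $A$
over $w_1$ tend to $K$. Hence the holomorphic function
$$
   w_1\mapsto\prod_{(w_1,w_2)\in A}\ \prod_j\big(w_2-\Psi_j(w_1)\big)
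$$
on $U^+$ tends to zero along this arc, and so vanishes identically.

Thus $H^{-1}(A)$, which is an analytic subset of $\Sigma\setminus\Gamma$, has an
interior point. It then contains a whole component of $\Sigma\setminus\Gamma$. This
is impossible, since $H$ is unbounded on that component.
\end{proof}

\subsection{A Poincar\'e inequality}

Let $X$ be the normalization of the curve $f_1(x)g_1(y)=1$ in $\C^2$. It is a
possibly disconnected Riemann surface, and $x$ and $y$ are non-constant on each of
its components. We put
$$
   \Phi=f_2(x)g_2(y)-1,\qquad X(R,b)=\{p\in X:\ |x(p)|\le R,\ |y(p)|\le b\}.
$$
The sets $X(R,b)$ are compact. Functions of $x$ or $y$ are regarded as functions
on $X$. We write $\|\nabla\theta\|^2$ for the Dirichlet integral of $\theta$, which
is conformally invariant. For a disc $D=\{|y-y_0|\le\tau\}$, let $\nu_0$ be the
area measure on $D$ normalized to have mass one, and let $\nu=y^*\nu_0$ be its
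pull-back to $X$.

\begin{proposition}\label{poin}
There are constants $\delta,\tau,C_0$ such that $g_1(y)\ne0$ for
$|y-y_0|\le2\tau$ and
\begin{equation}\label{eqpoin}
   \int_X\theta^2\,d\nu\le C_0^2\,\|\nabla\theta\|^2
\end{equation}
for every compactly supported Lipschitz function $\theta\ge0$ on $X$ that vanishes
on the set $\{|\Phi|\ge\delta\}$.
\end{proposition}

\begin{proof}
The finite graph $K$ is a retract of some neighborhood in $\C^2$. By
Lemma~\ref{conv}, this neighborhood contains a set
$V=\{|P_1|<1,\dots,|P_m|<1\}\supset K$, where the $P_j$ are polynomials. Write
$f=(f_1,f_2)$. By the maximum principle, every component of $f^{-1}(V)$ is simply
connected.

Let $\Sigma_0\subset\Sigma$ be a neighborhood of $\Gamma$ in which $H_1'\ne0$. We
choose $\delta$ so small that, for all $s\in\Gamma$ and $|u|,|\eta|\le\delta$, the
point $s+u$ lies in $\Sigma_0$ and
\begin{equation}\label{segm}
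   \text{the segment from }H(s)\text{ to }
   \big(H_1(s+u),(1+\eta)H_2(s+u)\big)\text{ lies in }V.
\end{equation}
We choose $\tau$ so small that, on the disc $|y-y_0|\le2\tau$, the function $g_1$
has no zeros, $W$ is injective, and $|W-s_0|<\delta$.

Consider the smooth curve $Y=\{(x,s)\in\C\times\Sigma_0:\ f_1(x)=H_1(s)\}$. The map
$(x,W(y))$ sends the open set $\{W(y)\in\Sigma_0\}\subset X$ to $Y$. For $q\in Y$,
let $\Theta(q)$ be the maximum of $\theta$ over the preimages of $q$, or zero if
there are none. This function is continuous, because the map is open and $\theta$
has compact support. Away from a finite set, $\Theta$ is locally the maximum of
zero and finitely many compositions of $\theta$ with local inverses of the map.
Hence $\|\nabla\Theta\|\le\|\nabla\theta\|$. Also, $x$ is bounded on
$\{\Theta>0\}$.

Let $|u|<\delta$ be such that $\Gamma+u$ avoids the countably many critical values
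of $s$ on $Y$ and of $W(y)$ on $X$. We build a finite graph. Its \emph{inner
vertices} are the points $q\in Y$ with $s(q)=s_0+u$ and $\Theta(q)>0$. Starting at
each of them, we lift to $Y$ the two loops of $\Gamma+u$ in both directions,
stopping at the first zero of $\Theta$. Since $x$ stays bounded, each lift ends
either at an inner vertex or at a zero of $\Theta$. In the second case we give it a
new end vertex of valency one. The lifts are the edges of the graph. Their
interiors are disjoint, and every inner vertex has valency four.

We claim that this graph has no cycles. A cycle would give a loop $(x(t),s(t))$ in
$\{\Theta>0\}$ such that $s(t)$ is a reduced closed edge path, and so is not
contractible in $\Gamma+u$. Each point of this loop has a preimage in $X$ at which
$|\Phi|<\delta$. Hence $f_2(x(t))=(1+\eta)H_2(s(t))$ with $|\eta|<\delta$. By
\eqref{segm}, the loops $H(s(t)-u)$ and $f(x(t))$ are homotopic in $V$. The loop
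$x(t)$ is contractible in $f^{-1}(V)$. So $H(s(t)-u)$ is contractible in $V$, and
therefore in $K$, which is a contradiction.

Thus the graph is a forest. We root each of its trees at an end vertex and orient
the edges away from the root. Every inner vertex is then the head $e^+$ of one edge
and the tail $e^-$ of three, while $\Theta=0$ at the end vertices. Let $l$ be the
length of $\Gamma$. The triangle inequality in $\ell^2$ and the Cauchy--Schwarz
inequality give, for almost all $u$,
$$
   (\sqrt3-1)^2\!\!\sum_{s(q)=s_0+u}\!\!\Theta(q)^2
   \le\sum_e\big(\Theta(e^-)-\Theta(e^+)\big)^2
   \le l\int_{s^{-1}(\Gamma+u)}|\nabla\Theta|^2\,|ds|,
$$
where the gradient is taken in the coordinate $s$. We integrate over $|u|<\delta$.
The right-hand side contributes at most $l^2\|\nabla\Theta\|^2$. By the choice of
$\tau$, the left-hand side contributes at least $c\int\theta^2d\nu$.
\end{proof}

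A translation of $y$ changes the radii in Theorem~\ref{t3} by bounded factors,
which affects only the value of $C$. So we assume from now on that $y_0=0$.

\subsection{Lower bounds for superharmonic functions}\label{slow}

The first lemma transfers estimates from the $y$-plane to $X$.

\begin{lemma}\label{lift}
Let $0<r'<R$, let $E$ be a compact subset of the disc $|y|<b$, and let $O$ be its
complement in this disc. Let $\phi\le1$ be upper semicontinuous on $\overline O$
and subharmonic in $O$. Assume that $\phi(y)\le0$ whenever $|y|=b$ or
$|g_1(y)|\le1/M_{f_1}(r')$.

Let $\omega\ge0$ be continuous and superharmonic near $X(R,b)$, and let
$\omega\ge m>0$ at the points of $X(R,b)$ with $y\in E$. Then, at the points with
$|x|\le r'$ and $y\in O$,
$$
   \omega\ge m\big(\phi(y)-2\sqrt{r'/R}\,\big).
$$
\end{lemma}

\begin{proof}
Let $U=\{x:\ |x|<R,\ |f_1(x)|<M_{f_1}(r')\}$, and let $h$ be the harmonic measure
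in $U$ of the circle $|x|=R$. The complement of $U$ meets every circle $|x|=t$ with
$t\ge r'$. By Beurling's projection theorem \cite[Theorem III.9.2]{gm}, for
$|x|\le r'$ the value $h(x)$ does not exceed the harmonic measure, at $-r'$, of the
same circle in the disc slit along $[r',R]$. Thus
$$
   h(x)\le\frac4\pi\arctan\sqrt{2r'/R}\le2\sqrt{r'/R}.
$$

The function $\omega+mh(x)-m\phi(y)$ is superharmonic on the relatively compact set
$\{x\in U,\ y\in O\}\subset X$. Consider a boundary point of this set. If $|y|=b$
or $|f_1(x)|=M_{f_1}(r')$, then $\phi\le0$ there, because $f_1(x)g_1(y)=1$. If
$y\in E$, then $\omega\ge m$. In the remaining case $|x|=R$ and $h$ tends to $1$.
So the function is non-negative by the minimum principle. This proves the lemma for
$x\in U$. If $|x|\le r'$ and $x\notin U$, then $\phi(y)\le0$ and there is nothing
to prove.
\end{proof}

Let $d(R)$ be the maximal number of times that $f_1$ takes a value in the disc
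$|x|\le R$. For every $w$ there is a point of the unit disc at which
$|f_1-w|\ge c$. Jensen's formula centered at this point shows that, for large $R$,
\begin{equation}\label{val}
   d(R)\le C\mu_{f_1}(4R).
\end{equation}

\begin{proposition}\label{low}
There are constants $b>2\tau$ and $C_1>1$ such that the following holds for all
large $R$. Let $\omega\ge0$ be Lipschitz and superharmonic near $X(R,b)$, and let
$\omega\ge1$ on $X(R,b)\cap\{|\Phi|\ge\delta\}$. Then
$$
   \omega\ge C_1^{-1}d(R)^{-\eps}\quad\text{on }X(R/C_1,\tau).
$$
\end{proposition}

\begin{proof}
We choose $b>3\tau$ so large that $\beta=2\pi/\log(b/\tau)$ satisfies
$2C_0^2\beta\le2^{-1/\eps}$. Let $\psi(y)$ be the solution of
$-\Delta\psi=\beta\nu_0$ in the disc $|y|<b$ with zero boundary values, extended by
zero. For $\tau\le|y|\le b$ it equals $\log(b/|y|)/\log(b/\tau)$, and on $D$ it lies
between $1$ and $2$. If $\zeta$ is a compactly supported Lipschitz function on $X$
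vanishing for $|y|\ge b$, then
\begin{equation}\label{weak}
   \int\nabla\zeta\cdot\nabla\psi=\beta\int\zeta\,d\nu .
\end{equation}
If $\theta$ is such a function, then so is $\zeta=\theta^2(2-\psi)\ge0$. With this
choice, \eqref{weak} gives
$\int\theta^2|\nabla\psi|^2\le4\int|\theta|\,|\nabla\theta|\,|\nabla\psi|$, whence
\begin{equation}\label{hardy}
   \|\theta\nabla\psi\|\le4\|\nabla\theta\|.
\end{equation}

Next, let $\chi(x)=\min\{1,\log^+(R/|x|)/\log k\}$, where $k>1$. On the part
$|y|\le b$ of $X$, almost every value of $x$ is taken at most $d_0$ times, where
$d_0$ is the maximal valence of $g_1$ on the disc $|y|\le b$. So the Dirichlet
integral of $\chi$ over this part is at most $\kappa^2=2\pi d_0/\log k$. We fix $k$
so large that $12C_0\kappa\le1/8$.

For $j\ge1$ put
$$
   \theta_j=(\psi\chi-2^j\omega)^+,\qquad m_j=\int_{\{\theta_j>0\}}\chi^2\,d\nu ,
$$
with $\theta_j$ extended by zero outside $X(R,b)$. Since $\psi\chi\le2$, the
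function $\theta_j$ vanishes on $\{|\Phi|\ge\delta\}$, and \eqref{eqpoin} applies
to it. Since $\omega$ is superharmonic, $\int\nabla\theta_j\cdot\nabla\omega\ge0$.
Using \eqref{weak}, \eqref{hardy} and \eqref{eqpoin}, we obtain
\begin{align*}
   \|\nabla\theta_j\|^2&\le\int\nabla\theta_j\cdot\nabla(\psi\chi)
   =\int\nabla(\theta_j\chi)\cdot\nabla\psi
      +\int(\psi\nabla\theta_j-\theta_j\nabla\psi)\cdot\nabla\chi\\
   &\le\beta\int\theta_j\chi\,d\nu+6\kappa\|\nabla\theta_j\|
   \le\big(C_0\beta\sqrt{m_j}+6\kappa\big)\|\nabla\theta_j\|.
\end{align*}
At the points where $\theta_{j+1}>0$ and $y\in D$, we have
$\theta_j>\psi\chi/2\ge\chi/2$. Therefore
$$
   \sqrt{m_{j+1}}\le2C_0\|\nabla\theta_j\|\le2^{-1/\eps}\sqrt{m_j}+1/8 .
$$
Since $m_1\le d(R)$, it follows that
$\sqrt{m_{j+1}}\le2^{-j/\eps}\sqrt{d(R)}+1/4$.

Let $j$ be the least integer with $2^j\ge(4d(R))^\eps$. Then $m_{j+1}\le1/4$, and
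the number $m=2^{-j-1}$ is at least $d(R)^{-\eps}/16$. On the set
$X(R/k,\tau)\cap\{\omega<m\}$ we have $\chi=1$ and $\theta_{j+1}>0$. So the
projection of this set to $D$ has $\nu_0$-measure at most $1/4$. Hence there is a
compact set $E\subset D$ with $\nu_0(E)\ge1/2$ such that $\omega\ge m$ at
\emph{all} points with $y\in E$ and $|x|\le R/k$.

Let $\phi$ be one half of the Green potential of $\nu_0|_E$ in the disc
$|y|<2\tau$. It is continuous, harmonic off $E$, and at most $1$. The Green function
of this disc is at least $\log(5/4)$ on $D\times D$, so $\phi\ge1/20$ on $D$. We
apply Lemma~\ref{lift} with $2\tau$, $R/k$ and $10^{-4}R/k$ in place of $b$, $R$ and
$r'$. Its condition on small values of $g_1$ is void for large $R$, since $g_1$ has
no zeros for $|y|\le2\tau$. We get $\omega\ge m(1/20-1/50)$ on
$X(10^{-4}R/k,\tau)$.
\end{proof}

\subsection{A barrier}

To pass from the fixed disc $D$ to the disc $|y|\le r$, we need one more function
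$\phi$ for Lemma~\ref{lift}. Recall that $g_1(0)\ne0$.

\begin{lemma}\label{bar}
There is a constant $C_2>1$ such that for all large $r$ and all $\lambda\ge1$ there
is a subharmonic function $\phi$ on $\C^*$ with the following properties on the
annulus $\tau\le|y|\le2r$:
\begin{enumerate}
\item[{\rm(a)}] $\phi\le1$;
\item[{\rm(b)}] $\phi(y)\le0$ if $|y|=2r$ or
      $|g_1(y)|\le\lambda^{-2}/M_{g_1}(C_2r)$;
\item[{\rm(c)}] $\phi(y)\ge1/(C_2\log^2r)$ if $|y|\le r$ and
      $|g_1(y)|\ge1/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=g_1$, $\mu=\mu_g$ and $\gamma=\mu(14r)-\mu(r)$. Since $\mu$ is increasing
and convex in $\log r$, we have
\begin{equation}\label{cvx}
   \gamma\ge c,\qquad \mu(2r)\le C\gamma\log r,\qquad
   \mu(r)+j\gamma\le\mu(14^jr)\quad(j=1,2,\dots).
\end{equation}

Below, $a$ runs over the zeros of $g$ in the disc $|y|\le4r$, repeated according to
multiplicity, and $N$ is their number. Let $Q(y)=g(y)/\prod_a(1-y/a)$, and choose
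$y_1$ with $|y_1|=r$ and $|g(y_1)|=M_g(r)$. For $|y|=14r$ we have
$|y-a|\ge2|y_1-a|$. Hence
$$
   |Q(y_1)|\le M_Q(14r)\le2^{-N}e^\gamma|Q(y_1)|.
$$
In particular $N=O(\gamma)$. The function $\mu_Q(14r)-\log|Q|$ is non-negative and
harmonic for $|y|<4r$, and it is at most $\gamma$ at $y_1$. By Harnack's inequality
it is $O(\gamma)$ for $|y|\le2r$. Since $Q(0)=g(0)$, we conclude that
$\log|Q|=O(\gamma)$ for $|y|\le2r$.

Let $0<|y|\le2r$ and $g(y)\ne0$. Put
$$
   t=\log\frac{2r}{|y|},\qquad t_a=\log\frac{2r}{|a|},\qquad
   k_a=\log\frac{|y-a|}{\max\{|y|,|a|\}} .
$$
Then
$$
   \log|1-y/a|=k_a+(t_a-t)^+,\qquad \log|1-a/y|=k_a+(t-t_a)^+ .
$$
Moreover $|k_a|\le-\log(1-e^{-|t-t_a|})$, which gives $|t-t_a|\,|k_a|\le1$. By
Jensen's formula, $\sum_a(t_a-t)^+\le\sum_at_a^+\le\mu(r)+O(\gamma)$. So, if
$\Lambda=C\gamma$ with $C$ large enough, then $eN\le\Lambda$,
$\sum_at_a^+\le\mu(r)+\Lambda$, and
\begin{equation}\label{sumk}
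   \log|g(y)|-\mu(r)-\Lambda\le\sum_ak_a\le\log|g(y)|+\Lambda .
\end{equation}

Put $L=\mu(r)+2\log\lambda+7\Lambda$. We define a convex piecewise linear function
$\ell$ on $\R$, from left to right, by
$$
   \ell(t)=t^++\frac1L\sum_a\ell(t_a)(t-t_a)^+ .
$$
It vanishes for $t\le0$. For $t_a>0$ the value $\ell(t_a)$ is at most $t_a$ times
the slope to the left of $t_a$. So each zero multiplies the slope by at most
$1+t_a^+/L$. Since $\sum_at_a^+\le L$, all slopes on $t>0$ lie between $1$ and $e$.

The function
$$
   \phi_0(y)=L\log\frac{2r}{|y|}+\sum_{|a|<2r}\ell(t_a)\log|1-a/y|-\Lambda
$$
is subharmonic on $\C^*$. By the definition of $\ell$,
$$
   \phi_0(y)=\ell(t)\Big(L+\sum_ak_a\Big)
             +\sum_a\big(\ell(t_a)-\ell(t)\big)k_a-\Lambda .
$$
The last sum has modulus at most $eN\le\Lambda$. Together with \eqref{sumk}, this
gives
$$
   \ell(t)\big(\log|g(y)|+2\log\lambda+6\Lambda\big)-2\Lambda
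   \ \le\ \phi_0(y)\ \le\ \ell(t)\big(\log|g(y)|+L+\Lambda\big).
$$
By \eqref{cvx}, $L+\Lambda\le\mu(Cr)+2\log\lambda$. So the upper bound shows that
$\phi_0$ satisfies (b), and also that $\phi_0\le C(\Lambda+\log\lambda)\log^2r$ on
the annulus. These inequalities extend to the zeros of $g$ by passing to the limit.
In the situation of (c) we have $\ell(t)\ge\log2$, and the lower bound gives
$\phi_0\ge(\Lambda+\log\lambda)/2$. It remains to divide $\phi_0$ by
$C(\Lambda+\log\lambda)\log^2r$.
\end{proof}

\subsection{Proof of Theorem~\ref{t3}}

Let $r$ be large, in particular $r\ge2b$, and let \eqref{bal} hold with $C\ge C_2$.
Put
$$
   \alpha=1/(C_2\log^2r),\qquad R_1=16r'/\alpha^2,\qquad R_2=C_1R_1 .
$$
Take any finite set of the solutions to be counted, and let $P\subset X$ contain
one point over each of them. Thus $\Phi=0$ on $P$, and we have to bound $\#P$.

We choose a compact set $Z$ and an open set $\Omega$ in $X$, both with smooth
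boundary, such that
\begin{gather*}
   X(R_2,b)\cap\{|\Phi|\ge\delta\}\subset Z\subset
   X(2R_2,2b)\cap\{|\Phi|\ge\delta/2\},\\
   X(4R_2,2r)\subset\Omega\subset X(5R_2,3r).
\end{gather*}
Let $\omega$ be the continuous function that equals $1$ on $Z$, vanishes on
$\partial\Omega$, and is harmonic in $\Omega\setminus Z$. It is Lipschitz and
superharmonic in $\Omega$. By Proposition~\ref{low},
$\omega\ge C_1^{-1}d(R_2)^{-\eps}$ on $X(R_1,\tau)$. We apply Lemma~\ref{lift} on
$X(R_1,2r)$, with $E=D$ and with the function $\phi$ of Lemma~\ref{bar}. This is
allowed by \eqref{bal}. On $P$ we have $|g_1(y)|=1/|f_1(x)|\ge1/\lambda$. Since
$2\sqrt{r'/R_1}=\alpha/2$, we obtain
\begin{equation}\label{lower}
   \omega(p)\ge\frac{\alpha}{2C_1}\,d(R_2)^{-\eps},\qquad p\in P.
\end{equation}

We now bound the sum of these values from above. Let $\mathcal G$ be the Green
function of $\Omega$, taken to be zero for points in different components, and let
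$v=\sum_{p\in P}\mathcal G(\cdot,p)$. The function $\log|\Phi|+v$ is subharmonic or
identically $-\infty$ on each component of $\Omega$, so it does not exceed
$\max_{\overline\Omega}\log|\Phi|$. Hence
$$
   v\le\mu_{f_2}(5R_2)+\mu_{g_2}(3r)+C\quad\text{on }Z.
$$

The measure $\sigma=-\Delta\omega$ on $\Omega$ is supported on $Z$ and has mass
$\|\nabla\omega\|^2$. Let $\xi(t)=\min\{1,(2-t)^+\}$. The function
$\xi(|x|/2R_2)\,\xi(|y|/2b)$ equals $1$ on $Z$ and has compact support in $\Omega$.
So the Dirichlet principle gives $\|\nabla\omega\|^2\le Cd(4R_2)$. By the symmetry
of $\mathcal G$,
$$
   \sum_{p\in P}\omega(p)=\frac1{2\pi}\int v\,d\sigma
   \le Cd(4R_2)\big(\mu_{f_2}(5R_2)+\mu_{g_2}(3r)\big).
$$
Comparing this with \eqref{lower} and using \eqref{val}, we get the required bound
for $\#P$ with $R=16R_2$. \qed


\section{Intersection of lemniscates}\label{s3}

\subsection{Proof of Theorem~\ref{t2}}

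We need the following part of \cite[Theorem 1.1]{op}. If $P_1,P_2$ are non-constant
rational functions and $|P_1|=|P_2|=1$ at infinitely many points, then
$P_k=B_k\circ V$, where $V,B_1,B_2$ are rational and $B_k(\T)\subset\T$.

\begin{lemma}\label{dep}
Let $f_1,f_2$ be algebraically dependent non-constant entire functions. Then either
$f_k=B_k\circ W$ as in Theorem~\ref{t1}, or $n(r)=O(\mu_{f_1}(4r))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{surf}, $f_k=G_k\circ W$ with $G_1,G_2$ rational. If the set
$\{|G_1|=|G_2|=1\}$ is infinite, the result just quoted gives the first
alternative. Otherwise the solutions of \eqref{sys} lie in finitely many fibers of
$f_1$, and Jensen's formula gives the second.
\end{proof}

This proves Theorem~\ref{t2} for algebraically dependent functions. If $f_1,f_2$
are algebraically independent, then the functions $g_k(y)=\overline{f_k(\bar y)}$
satisfy the hypotheses of Theorem~\ref{t3}, and $M_{g_k}=M_{f_k}$. A solution $z$
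of \eqref{sys} gives the solution $(x,y)=(z,\bar z)$ of \eqref{sep}, with
$|f_1(x)|=1$. It remains to apply Theorem~\ref{t3} with $\lambda=1$, $r'=Cr$, and
$\eps/2$ in place of $\eps$. \qed

\subsection{Functions of finite order}

For functions of finite order, the pairs not covered so far can be written down.

\begin{lemma}\label{exc}
Let $f_1,f_2$ be algebraically independent entire functions of finite order that do
not satisfy the Two Branch Condition. Then either \eqref{sys} has finitely many
solutions, or $f_k=\exp(iA_k\circ W)$ as in Theorem~\ref{t1}.
\end{lemma}

\begin{proof}
Write $f_k=G_k\circ W$ as in Lemma~\ref{surf}. Here $S$ is $\C$ or $\C^*$, so $W$
is entire and omits at most one value. It omits the poles of $G_1$ and $G_2$, and at
most one point of $W(\C)$ is a zero of $G_1$ or $G_2$. Hence $G_k=R_ke^{p_k}$ with
$R_k$ rational and $p_k$ holomorphic on $S$. By Lemma~\ref{surf}(c), some $p_k$ is
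non-constant.

Every fiber of $W$, counted with multiplicities, is contained in a fiber of $f_1$.
So $W$ has finite order by Nevanlinna's second main theorem. Then
$\exp(p_k\circ W)=f_k/(R_k\circ W)$ has finite order, and both $p_k\circ W$ are
polynomials. One of them is non-constant, so $W$ has finite fibers and is a
polynomial. Thus $S=W(\C)=\C$, and after a translation of $s$
$$
   G_k(s)=s^{a_k}e^{p_k(s)},\qquad k=1,2,
$$
with integers $a_k\ge0$ and polynomials $p_k$.

By Khovanskii's theorem \cite{kh}, a subset of $\R^2$ defined by polynomial
equations in the coordinates and in exponentials of real polynomials has finitely
many connected components. So, if \eqref{sys} has infinitely many solutions, the
real analytic set
$$
   |s|^{2a_1}e^{2\Re p_1(s)}=|s|^{2a_2}e^{2\Re p_2(s)}=1
$$
contains an analytic arc $I$.

Suppose that $a_1\ne0$. The polynomial $p=a_2p_1-a_1p_2$ is non-constant, since
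otherwise $f_1^{a_2}/f_2^{a_1}$ would be constant. On $I$ we have $\Re p=0$, so $I$
lies on an algebraic curve. Therefore $|s|^{2a_1}=\exp(-2\Re p_1)$ and $\Re p_1$ are
algebraically dependent along $I$, which forces them to be constant there. Then $I$
is an arc of a circle, and $\Re p$ vanishes on the whole circle and hence
identically. This contradiction shows that $a_1=0$, and in the same way $a_2=0$.

So the polynomials $-ip_1$ and $-ip_2$ are real on $I$. We compose them with a
M\"obius transformation taking $\R\cup\{\infty\}$ to $\T$ and apply the quoted
result of \cite{op}. This gives $-ip_k=A_k\circ V$, with $V$ rational and $A_k$ real
rational. Since $p_k$ is a polynomial, $V(\infty)$ is the only pole of $A_k$, and
its only preimage under $V$ is $\infty$. In particular
$V(\infty)\in\R\cup\{\infty\}$. Moving this point to $\infty$ by a real M\"obius
transformation, we make $A_1,A_2,V$ polynomials. Then
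$f_k=\exp(iA_k\circ V\circ W)$.
\end{proof}

\subsection{Proof of the equivalences in Theorem~\ref{t1}}

If (iii) holds, then both lemniscates contain $W^{-1}(\T)$ in the first case and
$W^{-1}(\R)$ in the second, which gives (ii). If (ii) holds, then $n(r)=\infty$ for
large $r$, which gives (i).

Suppose that (iii) fails. Then $n(r)=O(r^{\rho_1+\rho_2+\eps})$ for every $\eps>0$.
This follows from Lemma~\ref{dep} if the functions are algebraically dependent,
from Theorem~\ref{t2} if they satisfy the Two Branch Condition, and from
Lemma~\ref{exc} in the remaining case. So (i) fails. \qed

\medskip
Under (iii), the solution set of \eqref{sys} is the preimage under $W$ of a real
algebraic set, so its isolated points lie in finitely many fibers of $f_1$. Hence
the number of \emph{isolated} solutions is $O(r^{\rho_1+\rho_2+\eps})$ for all pairs
of finite order, with no exceptions.

\subsection{On sharpness of the exponent $\rho_1+\rho_2$}

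We now prove the last statement of Theorem~\ref{t1}. As in \cite{op}, the
intersection points come from two pencils of lines. For $j\ge1$ put
$$
   a_j=4^j,\qquad n_j=\lceil a_j^{\rho_1}\rceil+1,\qquad
   m_j=\lceil a_j^{\rho_2}\rceil+1,
$$
and let $0<\eta_j<1$. Let $\Pi_1$ be the canonical product with zeros $a_j$ of
multiplicities $n_j$, and let $\Pi_2$ be the canonical product with zeros
$a_j+\eta_j$ of multiplicities $m_j$. The functions $f_k=1+\Pi_k$ are real on $\R$
and have orders $\rho_k$.

Fix $j$ and write $z=a_j+\eta_j\zeta$. Divide $\log|f_1|$ and $\log|f_2|$ by
$\eta_j^{n_j}$ and $\eta_j^{m_j}$, and by the leading Taylor coefficients of $\Pi_1$
and $\Pi_2$ at their $j$-th zeros, respectively. As $\eta_j\to0$, the resulting
harmonic functions tend to $\Re\zeta^{n_j}$ and $\Re(\zeta-1)^{m_j}$. The
convergence is locally uniform in $\zeta$ and uniform in the other $\eta_i$.

The zero sets of the limits consist of $n_j$ lines through $0$ and of $m_j$ lines
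through $1$, and none of these lines is the real axis. They cross transversally in
at least $n_jm_j-\min\{n_j,m_j\}\ge n_jm_j/2$ points. These crossings persist when
$\eta_j$ is small. So we can choose the $\eta_j$ in such a way that, for all $j$,
$$
   n(2a_j)\ge a_j^{\rho_1+\rho_2}/2,\qquad 0<|f_2(a_j)-1|<1/j .
$$

It remains to check that (iii) fails. Since $f_1(a_j)=1$ for all $j$, while
$f_2(a_j)$ takes infinitely many values, $f_1$ and $f_2$ are algebraically
independent. This excludes the first case of (iii). The second case is excluded
because $f_1'$ has infinitely many zeros. \qed

\subsection{Proof of Corollary~\ref{cor}}

Let $\mathcal T$ be the set of points at which both $f_1$ and $f_2$ are roots of
unity. We claim that $\mathcal T$ has $O(r^{\rho_1+\rho_2+\eps})$ points in the disc
$|z|\le r$.

If $f_1,f_2$ are algebraically independent, then (iii) fails, because $f_1f_2$ has a
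zero, and the claim follows from Theorem~\ref{t1}. Otherwise $(f_1,f_2)$ maps $\C$
to an irreducible algebraic curve. By the theorem of Ihara, Serre and Tate
\cite{lang}, such a curve has only finitely many points whose coordinates are roots
of unity, unless a non-trivial relation $w_1^kw_2^l=1$ holds on it. Multiplicative
independence excludes such a relation. So $\mathcal T$ lies in finitely many fibers
of $f_1$, and the claim follows again.

Let $\Pi$ be the canonical product with simple zeros at the points of $\mathcal T$,
and put $h=f_1'\Pi$. Its order is at most $\rho_1+\rho_2$. A common zero of
$f_1^k-1$ and $f_2^l-1$ belongs to $\mathcal T$, and $f_1^k-1$ vanishes there to the
same order as $h$. \qed


\end{document}
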